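\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[H\"older normal embedding of complex algebraic sets]
{Complex algebraic sets are H\"older normally embedded with an exponent that depends only on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inner distance of a complex algebraic set of degree $d\geq2$ is locally bounded by a constant times the power $2/d^2$ of the outer distance, in every dimension and codimension. We also show that, on a hypersurface of degree $d$, a $j$-sphere of small diameter $\delta$ contracts inside a ball of radius $C\delta^{1/N}$, where $N=(d-1)^{j+2}+1$. Both exponents have the optimal order of growth in $d$. For arbitrary complex algebraic sets, the homological form of the second statement holds with $N$ depending only on $j$ and $d$.
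\end{abstract}

\maketitle

\section{Introduction}

Fernandes and Sampaio \cite{FS} proved that a Lipschitz normally embedded complex analytic germ has a reduced and Lipschitz normally embedded tangent cone. In the appendix to their paper, Pichon and Neumann showed that normal embedding can fail even when the tangent cone has both properties. Thus many singularities are not normally embedded, and one is led to ask: {\it how far from being normally embedded can a complex algebraic set of a given degree be?}

It is classical that the inner distance $d_X$ of an algebraic set satisfies locally an inequality
\begin{equation}\label{eq:holder}
d_X(x,y)\leq C\|x-y\|^{1/N}
\end{equation}
for some $N$ (Whitney regularity; see \cite{Lojasiewicz,KO}). Lipschitz normal embedding \cite{BMo} is the case $N=1$. Inequality \eqref{eq:holder} says that a $0$-sphere of diameter $\delta$ contracts in $X$ within distance $C\delta^{1/N}$, and the same can be asked of spheres of any dimension $j$. Retracting a neighborhood onto $X$ by a gradient flow, and using the estimate of D'Acunto and Kurdyka \cite{DK}, gives a value of $N$ which is exponential in the ambient dimension. Over $\R$, exponential growth cannot be avoided (Example \ref{ex:real}).

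We show that over $\C$ the dimension plays no role. Let $X\subset\C^n$ be an algebraic set of degree $d\geq 2$, with arbitrary singularities.
\begin{itemize}
\item Inequality \eqref{eq:holder} holds with $N=d^2/2$ (Theorem \ref{thm:A}).
\item If $X$ is a hypersurface, then $j$-spheres contract with $N=(d-1)^{j+2}+1$ (Theorem \ref{thm:B}). At an isolated singularity one can take $N=\mu^{(j+2)}+1$, where $\mu^{(i)}$ are Teissier's sectional Milnor numbers (Corollary \ref{cor:mu}).
\item In any codimension, $j$-cycles bound with an $N$ which depends only on $j$ and $d$ (Theorem \ref{thm:C}).
\end{itemize}
There are hypersurfaces which require $N\geq\lfloor d/2\rfloor^{j+2}$ (Example \ref{ex:sharp}). So the first two results determine the worst exponent up to a factor depending only on $j$. We do not find its exact value, and the bound in the third result is very large.

The closest earlier results we know are the effective \L ojasiewicz inequalities of Ji, Koll\'ar and Shiffman \cite{JKS}, Cygan \cite{Cygan}, Cygan, Krasi\'nski and Tworzewski \cite{CKT} and Koll\'ar \cite{Kollar99}. In particular, two complex algebraic sets are regularly separated with exponent the product of their degrees. These are estimates for outer distances to a zero set or to an intersection. They do not provide paths in $X$, and they do not compare two nearby sheets of one irreducible set. As in those works, our exponents come from B\'ezout's theorem. The proof of Theorem \ref{thm:A} applies it on the deformation to the normal cone \cite{Fulton} of the diagonal of $X\times X$. Theorem \ref{thm:B} is a metric counterpart of the connectivity theorems of Hamm and L\^e \cite{HL} and of Kato and Matsumoto \cite{KM}, and it relies on the same bound for Morse indices.

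For analytic covers and other basic facts about complex analytic sets we refer to \cite{Chirka}.

\section{H\"older normally embedded sets}

\subsection{Definitions and two lemmas}

We write $B[x,r]$ for the closed Euclidean ball. The {\bf inner distance} $d_X(x,y)$ is the infimum of the lengths of the paths in $X$ from $x$ to $y$. The {\bf degree} of a complex algebraic set is the sum of the degrees of its irreducible components, which may have different dimensions. We use B\'ezout's theorem in the form $\deg(X\cap Y)\leq\deg X\cdot\deg Y$ (see \cite[Example 8.3.1]{Fulton}). In particular, it bounds the number of isolated points of an intersection.

\begin{definition}\label{def:hne}
Let $N\geq1$. A set $X$ is {\bf H\"older normally embedded of order $N$ at $p\in X$} if there is a constant $C$ such that \eqref{eq:holder} holds for all $x,y\in X$ close enough to $p$.
\end{definition}

The following known result allows us to ignore lengths and to control only diameters.

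\begin{lemma}[{\cite[Chapter 4]{YC}}]\label{lem:length}
Let $A\subset\R^m$ be semialgebraic and let $B$ be a ball of radius $r$. Two points in the same connected component of $A\cap B$ are joined in $A\cap B$ by a path of length at most $Cr$. The constant $C$ depends only on $m$ and on the number and the degrees of the polynomials defining $A$.
\end{lemma}

Let $Y\subset\C^q$ be an algebraic set of pure dimension $k$ at a point $y_0$. Let $\Phi\colon\C^q\to\C^k$ be a linear map such that $y_0$ is isolated in $Y\cap\Phi^{-1}(\Phi(y_0))$. Then $y_0$ has arbitrarily small semialgebraic neighborhoods $Y'$ in $Y$ such that $\Phi\colon Y'\to D$ is an analytic cover of a ball $D$ centered at $\Phi(y_0)$. This map is proper and open. Its number of sheets is the cardinality of a generic fiber, and no fiber has more points.

\begin{lemma}\label{lem:lift}
Suppose that this cover has at most $m$ sheets. After shrinking $D$, there is a constant $C$ with the following property. For all $y\in Y'$ and $s\in D$ there is a path $\gamma$ in $Y'$, from $y$ to a point of $\Phi^{-1}(s)$, such that $\Phi\circ\gamma$ lies in the segment $[\Phi(y),s]$ and
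$$\|\gamma(t)-y\|\leq C\|\Phi(y)-s\|^{1/m}\quad\text{for all }t.$$
\end{lemma}

\begin{proof}
Let $\sigma=[\Phi(y),s]$. The set $Y'\cap\Phi^{-1}(\sigma)$ is compact and semialgebraic, so it has finitely many components and they are path connected. Let $E$ be the one containing $y$. Since $\Phi|_{Y'}$ is open, $\Phi(E)$ is open and closed in $\sigma$. Hence $\Phi(E)=\sigma$, and it remains to bound the diameter of $E$.

Let $m'\leq m$ be the number of sheets. Each coordinate function $w$ satisfies on $Y'$ an equation $P(\Phi,w)=0$, where $P$ is a monic polynomial of degree $m'$ in $w$ with coefficients holomorphic on $D$. After shrinking $D$, these coefficients are Lipschitz and $D$ has diameter at most $1$. For $y'\in E$,
$$|P(\Phi(y),w(y'))|=|P(\Phi(y),w(y'))-P(\Phi(y'),w(y'))|\leq C'\|\Phi(y)-s\|.$$
So $w(E)$ is contained in the union of the $m'$ discs of radius $(C'\|\Phi(y)-s\|)^{1/m'}$ centered at the roots of $P(\Phi(y),\cdot)$. As $w(E)$ is connected, its diameter is at most $2m'$ times this radius.
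\end{proof}

\subsection{The inner distance}

\begin{theorem}\label{thm:A}
A complex algebraic set $X\subset\C^n$ of degree at most $d$, where $d\geq2$, is H\"older normally embedded of order $d^2/2$ at each of its points.
\end{theorem}

\begin{proof}
Fix $p\in X$ and two irreducible components $X_1,X_2$ of $X$, possibly equal, of degrees $d_1,d_2$. It is enough to prove \eqref{eq:holder} for $x\in X_1$ and $y\in X_2$ close to $p$. Put $k=\dim X_1+\dim X_2$ and consider the map
$$X_1\times X_2\times\C^*\to\C^n\times\C^n\times\C^*,\qquad (x,y,\lambda)\mapsto(z,u,\tau)=\Big(\frac{x+y}{2},\frac{x-y}{2\lambda},\lambda^2\Big).$$
This map is finite. Thus the closure $Y$ of its image in $\C^{2n+1}$ is irreducible of dimension $k+1$, and $Y\cap\{\tau\neq0\}$ is exactly the image. By continuity,
\begin{equation}\label{eq:inX}
z\pm\sqrt{\tau}\,u\in X\quad\text{for every }(z,u,\tau)\in Y.
\end{equation}

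Let $y_0=(p,u_0,0)\in Y$ with $\|u_0\|=1$. Since $Y\cap\{\tau=0\}$ has dimension at most $k$, there is a linear map $\pi(z,u)\in\C^k$ such that $y_0$ is isolated in its fiber under $\Phi=(\pi,\tau)\colon Y\to\C^{k+1}$. We count the sheets of this cover.

For $\tau\neq0$, the fiber over $(s,\tau)$ is the union, over the two square roots $\lambda$ of $\tau$, of the images of the sets
$$\Big\{(x,y)\in X_1\times X_2;\ \pi\Big(\frac{x+y}{2},\frac{x-y}{2\lambda}\Big)=s\Big\}.$$
Each of them is the intersection of $X_1\times X_2$ with an affine subspace, so it has at most $d_1d_2$ isolated points. If $X_1=X_2$, the two images coincide, as one sees by exchanging $x$ and $y$. Therefore the number of sheets is at most $d_1^2$ if $X_1=X_2$, and at most $2d_1d_2$ otherwise. In both cases it is at most $d^2$.

Cover the compact set $Y\cap\{z=p,\ \|u\|=1,\ \tau=0\}$ by finitely many neighborhoods as in Lemma \ref{lem:lift}, on all of which $\|u\|\leq2$. Let $x\in X_1$ and $y\in X_2$ be distinct points close to $p$, and put $\lambda=\|x-y\|/2$. The image $(z,u,\lambda^2)$ of $(x,y,\lambda)$ has $\|u\|=1$, so it lies in one of these neighborhoods.

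Apply Lemma \ref{lem:lift} with $s=(\pi(z,u),0)$. We obtain a path $(z(t),u(t),\tau(t))$ in $Y$, starting at $(z,u,\lambda^2)$ and ending in $\{\tau=0\}$, with
$$0\leq\tau(t)\leq\lambda^2\quad\text{and}\quad\|z(t)-z\|\leq C\lambda^{2/d^2}.$$
By \eqref{eq:inX}, the two paths $z(t)\pm\sqrt{\tau(t)}\,u(t)$ lie in $X$. They start at $x$ and at $y$, they end at the same point, and they stay in $B[z,C\lambda^{2/d^2}+2\lambda]$. Lemma \ref{lem:length} now gives $d_X(x,y)\leq C'\|x-y\|^{2/d^2}$.
\end{proof}

Birbrair and Mendes \cite{BMe} proved that a semialgebraic germ is Lipschitz normally embedded exactly when the inner and outer orders of contact agree for all pairs of arcs. Theorem \ref{thm:A} bounds their ratio in all cases.

\begin{corollary}
Let $X$ be a complex algebraic set of degree $d\geq2$, and let $\alpha,\beta$ be arcs in $X$ with $\alpha(0)=\beta(0)$. If $d_X(\alpha(t),\beta(t))\asymp t^{q_i}$ and $\|\alpha(t)-\beta(t)\|\asymp t^{q_o}$ as $t\to0^+$, then $q_i\leq q_o\leq\frac{d^2}{2}\,q_i$.
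\end{corollary}

The next example shows that Theorem \ref{thm:A} has no real analogue.

\begin{example}\label{ex:real}
Let $V\subset\R^n$ be given by the equation of degree $6$
$$\sum_{i=1}^{n-2}(x_{i+1}-x_i^2)^2+x_n^2(x_n-x_{n-1}^2)^2=0.$$
It is the union of the curves $(s,s^2,\dots,s^{2^{n-2}},0)$ and $(s,s^2,\dots,s^{2^{n-2}},s^{2^{n-1}})$, which meet only at the origin. The two points with parameter $s>0$ have outer distance $s^{2^{n-1}}$ and inner distance at least $2s$. So \eqref{eq:holder} requires $N\geq2^{n-1}$.
\end{example}

\section{On H\"older connectivity}

\begin{definition}\label{def:conn}
Let $j\geq0$ and $N\geq1$. A set $X$ is {\bf H\"older $j$-connected of order $N$ at $p$} if there are $C\geq1$ and $0<\delta_0\leq1$ with the following property. For all $x\in X\cap B[p,\delta_0]$ and $0<\delta\leq\delta_0$, every continuous map from a finite simplicial complex of dimension at most $j$ into $X\cap B[x,\delta]$ is null-homotopic in $X\cap B[x,C\delta^{1/N}]$.

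We say that $X$ is {\bf homologically $j$-connected of order $N$ at $p$} if, for the same range of $x$ and $\delta$, the maps
$$\widetilde H_i(X\cap B[x,\delta];\mathbb Z)\to\widetilde H_i(X\cap B[x,C\delta^{1/N}];\mathbb Z)$$
vanish for $0\leq i\leq j$.
\end{definition}

The first property implies the second. Both are invariant under bi-Lipschitz homeomorphisms of germs, and both persist when $N$ increases. Neither changes if we allow centers $x\notin X$, because a ball of radius $\delta$ which meets $X$ lies in a ball of radius $2\delta$ centered on $X$. For algebraic sets and $j=0$, both are equivalent to Definition \ref{def:hne}, by Lemma \ref{lem:length}.

\subsection{Hypersurfaces}

Let $f$ be a nonconstant polynomial on $\C^n$, not necessarily reduced, of degree at most $d$, where $d\geq2$. Suppose that $f(0)=0$ and put $X=f^{-1}(0)$. We slice $\C^n$ by parallel subspaces of a fixed dimension $c$. On a slice, $f$ may have critical points with small nonzero critical values, so it does not satisfy a uniform gradient inequality there. The next lemma shows that the inequality fails only near a bounded number of points.

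\begin{lemma}\label{lem:slices}
Let $2\leq c\leq n$, $M=(d-1)^c$ and $N=M+1$. There are unitary coordinates $w=(z,a)\in\C^c\times\C^{n-c}$ and constants $K\geq1$, $\delta_1>0$ with the following property. For each $a_0$ with $\|a_0\|\leq\delta_1$ there is a set $\Sigma(a_0)\subset\C^c$, with at most $M$ points, such that every $w=(z,a)\in B[0,\delta_1]$ satisfies
\begin{equation}\label{eq:grad}
\|\partial_zf(w)\|\geq K^{-1}|f(w)|^{1-1/N}
\end{equation}
or
\begin{equation}\label{eq:near}
\dist(z,\Sigma(a_0))\leq K\big(|f(w)|^{1/N}+\|a-a_0\|^{1/M}\big).
\end{equation}
If the restriction of $f$ to some $c$-dimensional linear subspace has an isolated critical point at $0$, with Milnor number $\mu\geq1$, then the same holds with $M=\mu$.
\end{lemma}

\begin{proof}
A polynomial has finitely many critical values, so $df\neq0$ near $0$ outside $X$. By \cite{Hironaka} (see also \cite{HL}), $X$ has near $0$ a finite stratification by complex submanifolds which satisfies Thom's condition. This means that if $w_\nu\notin X$ converges to a point $w$ of a stratum $S$, and $df(w_\nu)/\|df(w_\nu)\|\to\xi$, then $\xi$ vanishes on $T_wS$.

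By Sard's theorem there is a linear subspace $L$ of dimension $c$ which is transversal to all strata outside $0$. Choose coordinates with $L=\{a=0\}$. For $w\in S\cap L$, $w\neq0$, and $\xi$ as above, transversality gives
\begin{equation}\label{eq:thom}
\xi|_L\neq0\quad\text{and}\quad\xi|_{T_w(S\cap L)}=0.
\end{equation}
If $\partial_zf(0)\neq0$, then \eqref{eq:grad} holds near $0$. So we assume that $\partial_zf(0)=0$. Note that all critical points of $f|_L$ near $0$ lie in $X$.

\smallskip
{\it Step 1: the sets $\Sigma(a_0)$.} Let $\Gamma$ be the closure of $\{\partial_zf=0\}\setminus X$. If $0\notin\Gamma$, put $\Sigma(a_0)=\emptyset$. Suppose that $0\in\Gamma$. By the last remark and the first part of \eqref{eq:thom}, the origin is isolated in $\Gamma\cap L$. Every component of $\Gamma$ has dimension at least $n-c$. Hence $\Gamma$ has pure dimension $n-c$ at $0$, and the projection to $a$ is an analytic cover on a neighborhood $\Gamma'$ of $0$ in $\Gamma$.

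A generic fiber of this cover avoids $X$. It therefore consists of isolated solutions $z$ of the $c$ equations $\partial_zf(z,a)=0$, which have degree at most $d-1$. So there are at most $M$ sheets. Let $\Sigma(a_0)$ be the fiber over $a_0$. By Lemma \ref{lem:lift},
\begin{equation}\label{eq:sigma}
\dist(z',\Sigma(a_0))\leq C\|a-a_0\|^{1/M}\quad\text{for all }(z',a)\in\Gamma'.
\end{equation}

\smallskip
{\it Step 2: an auxiliary cover.} Let $Y$ be the closure of
$$\{(z,a,u,\lambda)\in\C^n\times\C^c\times\C^*;\ \partial_zf(z,a)=\lambda u\}$$
in $\C^n\times\C^c\times\C$. It is irreducible of dimension $n+1$. We claim that $F=Y\cap\{a=0,\ \lambda=0\}$ has dimension at most $c$ over a neighborhood of $z=0$.

Let $(z,0,u,0)\in F$ with $z$ small. Then $z$ is a critical point of $f|_L$, so it lies in a stratum $S$ of $X$. Our point is a limit of points $(w_\nu,u_\nu,\lambda_\nu)\in Y$ with $\lambda_\nu\neq0$ and $f(w_\nu)\neq0$, and $u_\nu$ is a multiple of $df(w_\nu)|_L$. If $z\neq0$, pass to a subsequence along which $df(w_\nu)/\|df(w_\nu)\|$ has a limit $\xi$. By \eqref{eq:thom}, $u$ is a multiple of $\xi|_L$, and so $(z,u)$ belongs to the conormal bundle of $S\cap L$ in $L$. These bundles have dimension $c$, and so does $\{z=0\}\times\C^c$. This proves the claim.

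Let $y_0=(0,0,u_0,0)\in Y$ with $\|u_0\|=1$. By the claim, there is a linear map $\pi(z,u)\in\C^c$ such that $y_0$ is isolated in its fiber under $\Phi=(\pi,a,\lambda)\colon Y\to\C^{n+1}$. For $\lambda\neq0$, a fiber is given by $c$ equations $\pi(z,\partial_zf(z,a)/\lambda)=s$ in $z$, of degree at most $d-1$. Thus $\Phi$ has at most $M$ sheets near $y_0$. Cover the compact set of all such points $y_0$ by finitely many neighborhoods as in Lemma \ref{lem:lift}, on all of which $\|u\|\leq2$.

\smallskip
{\it Step 3: the alternative.} Let $w=(z,a)$ be close to $0$, with $f(w)\neq0$, and put $\eta=\|\partial_zf(w)\|$. We claim that there is $z'$ such that
\begin{equation}\label{eq:zprime}
\partial_zf(z',a)=0,\qquad\|z-z'\|\leq C\eta^{1/M},\qquad|f(z,a)-f(z',a)|\leq C\eta^{1+1/M}.
\end{equation}
If $\eta=0$, take $z'=z$. Otherwise the point $(z,a,\partial_zf(w)/\eta,\eta)\in Y$ lies in one of the neighborhoods of Step 2. Use Lemma \ref{lem:lift} to move $\lambda$ from $\eta$ to $0$, keeping $\pi$ and $a$ fixed. This gives a path from $z$ to a critical point $z'$ of $f(\cdot,a)$ inside the set
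$$\{\zeta\in B[z,C\eta^{1/M}];\ \|\partial_zf(\zeta,a)\|\leq2\eta\}.$$
By Lemma \ref{lem:length}, this path can be replaced by one in the same set of length at most $C'\eta^{1/M}$. Integrating $df$ along it gives \eqref{eq:zprime}.

If $f(z',a)=0$, then $|f(w)|\leq C\eta^{N/M}$, which is \eqref{eq:grad} for a suitable $K$. If $f(z',a)\neq0$, then $(z',a)\in\Gamma'$. In this case, either \eqref{eq:grad} holds or $\eta\leq|f(w)|^{M/N}$. The latter gives $\|z-z'\|\leq C|f(w)|^{1/N}$, and \eqref{eq:near} follows from \eqref{eq:sigma}. Points with $f(w)=0$ satisfy \eqref{eq:grad} trivially.

\smallskip
For the last assertion, take for $L$ the given subspace. Now $\partial_zf(\cdot,0)$ has an isolated zero. So $0$ is isolated in $\Gamma\cap L$ whenever $0\in\Gamma$, and we may take $\pi(z,u)=u$ in Step 2. For small $a$ and $b$, the equation $\partial_zf(z,a)=b$ has at most $\mu$ solutions $z$ near $0$. Hence both covers have at most $\mu$ sheets, and the rest of the proof is unchanged.
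\end{proof}

\begin{theorem}\label{thm:B}
Let $X\subset\C^n$ be the zero set of a nonconstant polynomial $f$ of degree at most $d$, where $d\geq2$. For every $j\geq0$, the set $X$ is H\"older $j$-connected of order $(d-1)^{j+2}+1$ at each of its points.
\end{theorem}

\begin{proof}
Take the point to be $0$, and put $c=j+2$. The statement for $X\times\C^m$ implies the statement for $X$, by projection. So we may assume that $n\geq c$. We use the notation of Lemma \ref{lem:slices}.

Let $x=(z_0,a_0)\in X$ be close to $0$ and let $\delta$ be small. Let $P$ be a finite complex of dimension at most $j$, and let $h\colon P\to X\cap B[x,\delta]$ be continuous. Extend $h$ to a map from the cone $CP$ to the ball $B[x,\delta]$. We will push this cone into $X$ by a flow which decreases $|f|$ and cannot leave a region of size $\delta^{1/N}$. The constants $C_1,C_2,C_3$ below do not depend on $x$, $\delta$ or $h$.

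\smallskip
{\it Step 1: the region.} Let $C_1\geq1$ be a Lipschitz constant for $f$ near $0$, so that $|f|\leq C_1\delta$ on $B[x,\delta]$. Put
$$\varepsilon=e^5C_1\delta,\qquad r=\varepsilon^{1/N},\qquad\theta=2NK.$$
Then $\delta\leq r$ and $(2\delta)^{1/M}\leq r$. By Lemma \ref{lem:slices}, a point near $0$ with $\|a-a_0\|\leq2\delta$ and $|f|\leq\varepsilon$ satisfies \eqref{eq:grad} unless $\dist(z,\Sigma(a_0))\leq2Kr$.

We choose $\rho$ with $\delta+\theta r<\rho\leq C_2r$ such that the shell
$$\{z;\ \rho-\theta r\leq\|z-z_0\|\leq\rho\}$$
is at distance more than $2Kr$ from $\Sigma(a_0)$. This is possible because each of the at most $M$ points of $\Sigma(a_0)$ excludes only an interval of values of $\rho$ of length $(\theta+4K)r$. Define
$$\varphi=\|z-z_0\|+\theta|f|^{1/N},\qquad R=\{\varphi\leq\rho,\ \|a-a_0\|\leq2\delta,\ |f|\leq\varepsilon\},\qquad A=R\cap X.$$
The ball $B[x,\delta]$ lies in the interior of $R$, and $A\subset B[x,C_3\delta^{1/N}]$. Consider the faces
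$$F_1=R\cap\{\varphi=\rho\},\qquad F_2=R\cap\{\|a-a_0\|=2\delta\}.$$
On $F_1$ the coordinate $z$ lies in the shell. Hence \eqref{eq:grad} holds on $F_1$, and $\varphi$ is smooth near $F_1\setminus X$.

\smallskip
{\it Step 2: a Morse function.} Put $g=\log|f|$ and $T=\log(C_1\delta)$. The compact semialgebraic set $A$ is a retract of one of its neighborhoods $U$ in $\C^n$. Choose $t<T$ such that $R\cap\{g\leq t+1\}\subset U$. The set $Q=R\cap\{g\geq t-3\}$ is compact and disjoint from $X$.

Let $\beta=(\|a-a_0\|/2\delta)^{2m}$, with $m$ so large that the radial derivative of $\beta$ on $F_2$ exceeds $\sup_Q\|dg\|$. If $n=c$, put $\beta=0$; then $F_2$ is empty. Let
$$G=g+\beta+\ell,$$
where $\ell$ is a small real linear function. By Sard's theorem we can choose $\ell$ so that all critical points of $G$ outside $X$ are nondegenerate. We have $g-1\leq G\leq g+2$ on $R$, with $G=-\infty$ on $X$.

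Every critical point of $G$ has index at least $c$. Indeed, $G$ is pluriharmonic in $z$, so its Hessian $H$ satisfies $H(\zeta)+H(i\zeta)=0$ for $\zeta\in L=\C^c\times\{0\}$. If the index were less than $c$, then $H$ would be positive definite on a real subspace of dimension greater than $2n-c$. This subspace would meet $L$ in real dimension greater than $c$. It would then contain a complex line of $L$, which is impossible.

\smallskip
{\it Step 3: the flow.} At a point of $F_1\cap Q$, let $v_1\in L$ be the unit vector along which $|f|$ decreases fastest. The derivative of $|f|$ along $v_1$ is $-\|\partial_zf\|$. So \eqref{eq:grad} gives
$$d\varphi(v_1)\leq1-\frac{\theta}{NK}=-1,\qquad d(g+\beta)(v_1)<0.$$
At a point of $F_2\cap Q$, the inward radial unit vector $v_2$ in the variable $a$ satisfies $d(g+\beta)(v_2)<0$. By compactness, $dG(v_1)<0$ and $dG(v_2)<0$ if $\ell$ is small enough. At a point of $F_1\cap F_2\cap Q$, the vector $v_1+\kappa v_2$, with $\kappa>0$ small, strictly decreases each of $\varphi$, $\|a-a_0\|$ and $G$.

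These are open and convex conditions. So a partition of unity gives a smooth vector field $v$ near $Q$ such that:
\begin{itemize}
\item $dG(v)<0$ away from the critical points of $G$;
\item $v=-\operatorname{grad}G$ near those critical points;
\item $v$ points strictly inward along $F_1$ and $F_2$.
\end{itemize}
Let $R'=R\cap\{G\leq T+3\}$. We have $|f|<\varepsilon$ on $R'$ and $R'\cap\{G\geq t-1\}\subset Q$. Moreover, $B[x,\delta]$ lies in the interior of $R'$. Multiply $v$ by a smooth nonnegative function of $G$ which vanishes for $G\leq t-1$ and equals $1$ for $G\geq t-\frac12$, and extend the result by zero to $R'$. Its flow maps $R'$ into itself for all positive times, and it fixes $A$ pointwise.

\smallskip
{\it Step 4: pushing the cone.} A trajectory in $R'$ either enters $\{G<t\}$ and stays there, or converges to a critical point with $G\geq t$. The set $E$ of points of the second kind lies in $\{G\geq t\}$ and in the union of the stable manifolds. By Step 2, it is contained in countably many submanifolds of real codimension at least $c$.

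Now $\dim CP\leq j+1<c$, and $G\circ h=-\infty$ on $P$. By general position, a small perturbation of $h$, fixed on $P$, maps $CP$ into $R'\setminus E$. Since $CP$ is compact, the flow carries its image into $R\cap\{G<t\}\subset U$ in finite time. Composing with the retraction $U\to A$, we obtain a map $CP\to A$ which extends the original map on $P$. As $A\subset X\cap B[x,C_3\delta^{1/N}]$, the theorem follows.
\end{proof}

For a function with an isolated critical point, let $\mu^{(i)}$ be the Milnor number of its restriction to a generic linear subspace of dimension $i$. These numbers are analytic invariants \cite{Teissier}.

\begin{corollary}\label{cor:mu}
Let $f\colon(\C^n,0)\to(\C,0)$ be holomorphic with an isolated critical point at $0$, and let $0\leq j\leq n-2$. Then $f^{-1}(0)$ is H\"older $j$-connected of order $\mu^{(j+2)}+1$ at $0$. In particular, it is H\"older normally embedded of order $\mu^{(2)}+1$ at $0$.
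\end{corollary}

\begin{proof}
By finite determinacy, $f$ is a polynomial in suitable local coordinates. Repeat the proof of Theorem \ref{thm:B}, using the last assertion of Lemma \ref{lem:slices} with $c=j+2$.
\end{proof}

Next we show that Theorems \ref{thm:A} and \ref{thm:B} have the right order of growth. The chain of powers below is the standard device for producing large \L ojasiewicz exponents (compare \cite{Kollar88}).

\begin{example}\label{ex:sharp}
Let $k\geq2$ and $q=k^{j+2}$. Consider the hypersurface $X\subset\C^{j+2}$ of degree $d=2k$ defined by
$$f=\sum_{i=1}^{j+1}(y_i-y_{i-1}^k)^2-y_{j+1}^{2k}.$$
In the coordinates $t=y_0$ and $u_i=y_i-y_{i-1}^k$, we have $f=\sum u_i^2-h^{2k}$, where $h(t,0)=t^{k^{j+1}}$. Along the curve $\partial_uf=0$ we have $u=O(h^{2k-1})$. Hence, on this curve, $h\sim t^{k^{j+1}}$ and $f\sim-t^{2q}$. By the Morse lemma with parameters, in suitable holomorphic coordinates,
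$$X=\{v_1^2+\dots+v_{j+1}^2=t^{2q}\}.$$
For small $s>0$, the real sphere $S=\{t=s,\ v\in\R^{j+1},\ \|v\|=s^q\}$ lies in $X\cap B[x,2s^q]$ for any $x\in S$. The map $v/t^q$ sends $X\cap B[x,s/2]$ to the quadric $\{\sum v_i^2=1\}$. It sends $S$ homeomorphically onto the real unit sphere, which is a deformation retract of the quadric. So $S$ does not bound in $X\cap B[x,s/2]$. Letting $s\to0$, we see that if $X$ is homologically $j$-connected of order $N$ at $0$, then
$$N\geq q=(d/2)^{j+2}.$$
Adding a hyperplane which misses $0$ gives examples of odd degree. Products with $\C^m$ give examples in every larger dimension. For $j=0$ the lower bound is $\lfloor d/2\rfloor^2$, to be compared with $d^2/2$ in Theorem \ref{thm:A}.
\end{example}

\begin{remark}
For $j=1$ the example is a surface singularity of type $A_{2q-1}$, which is Lipschitz normally embedded \cite{NPP}. So normal embedding alone gives no control of the order of $1$-connectivity.
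\end{remark}

\subsection{Sets of arbitrary codimension}

We combine Theorems \ref{thm:A} and \ref{thm:B} by means of the Mayer--Vietoris sequence. We say that an algebraic set {\bf has property $H(j,N)$} if it is homologically $j$-connected of order $N$ at each of its points.

\begin{lemma}\label{lem:MV}
Let $Y,Z\subset\C^n$ be algebraic sets which have $H(j,N_1)$.
\begin{itemize}
\item[a)] If $Y\cup Z$ has $H(j+1,N_2)$, then $Y\cap Z$ has $H(j,N_1N_2)$.
\item[b)] If $Y\cap Z$ has $H(j,N_2)$ and $Y\cup Z$ has $H(0,N_1N_2)$, then $Y\cup Z$ has $H(j,N_1N_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the center $x$ and write $S_\rho=S\cap B[x,\rho]$. The sets $Y_\rho$ and $Z_\rho$ are compact and semialgebraic. So they have a Mayer--Vietoris sequence, which is natural in $\rho$.

a) A class $\alpha\in\widetilde H_i((Y\cap Z)_\delta)$, with $0\leq i\leq j$, vanishes in $Y_\rho$ and in $Z_\rho$ for $\rho=C\delta^{1/N_1}$. At this radius it is therefore the boundary of a class in $H_{i+1}((Y\cup Z)_\rho)$. That class vanishes at radius $C\rho^{1/N_2}$, and so does $\alpha$.

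b) Let $\alpha\in H_i((Y\cup Z)_\delta)$ with $1\leq i\leq j$. Its boundary in $H_{i-1}((Y\cap Z)_\delta)$ is a reduced class, because it maps to zero in $H_{i-1}(Y_\delta)$. Thus this boundary vanishes at radius $\rho=C\delta^{1/N_2}$. At this radius $\alpha$ comes from $H_i(Y_\rho)\oplus H_i(Z_\rho)$, so it vanishes at radius $C\rho^{1/N_1}$. The case $i=0$ is part of the hypothesis.
\end{proof}

\begin{theorem}\label{thm:C}
For all $j\geq0$ and $d\geq1$ there is a computable number $N(j,d)$ with the following property. Every complex algebraic set of degree at most $d$, of any dimension and in any $\C^n$, is homologically $j$-connected of order $N(j,d)$ at each of its points.
\end{theorem}

\begin{proof}
For $e\geq2$, let $\mathcal C(s,e)$ be the class of sets defined, inside some affine subspace, by $s$ polynomials of degree at most $e$.

\smallskip
{\it Step 1: every member of $\mathcal C(s,e)$ has $H(j,N)$, with $N$ depending only on $j,s,e$.} We work inside the affine subspace and argue by induction on $s$, for all $j$ and $e$. The case $s=1$ is Theorem \ref{thm:B}, or is trivial if the polynomial is constant. For $s\geq2$, write the set as $Y\cap Z$, where $Y=\{f_1=\dots=f_{s-1}=0\}$ and $Z=\{f_s=0\}$. Then
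$$Y\cup Z=\{f_1f_s=\dots=f_{s-1}f_s=0\}\in\mathcal C(s-1,2e),$$
and Lemma \ref{lem:MV} a) applies.

\smallskip
{\it Step 2: every union of $t$ members of $\mathcal C(s,e)$ has $H(j,N)$, with $N$ depending only on $j,t,s,e$.} We argue by induction on $t$, for all $s$. Write the union as $Y\cup Z$, where $Z$ is one of the members and $Y$ is the union of the others. Then $Y\cap Z$ is a union of $t-1$ members of $\mathcal C(2s,e)$. Moreover, $Y\cup Z$ has degree at most $te^s$, so it has $H(0,t^2e^{2s}/2)$ by Theorem \ref{thm:A}. Now apply Lemma \ref{lem:MV} b), increasing $N_1$ if necessary.

\smallskip
{\it Step 3: an irreducible set $V$ of degree at most $d$, where $d\geq2$, belongs to $\mathcal C\big(\binom{2d}{d},d\big)$.} Let $d'=\deg V$. The codimension $q$ of $V$ in its affine span is at most $d'-1$ (see \cite{EH}). We may assume that $q\geq1$. Choose generic affine coordinates $(x,y)\in\C^{\dim V}\times\C^q$ on the span. Then the projection of $V$ to $x$ is a cover with $d'$ sheets $y^{(1)}(x),\dots,y^{(d')}(x)$, and $\|y\|\leq C(1+\|x\|)$ on $V$. Following Whitney's construction of canonical equations (see \cite[\S4]{Chirka}), put
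$$\Pi(x,y,\xi)=\prod_{i=1}^{d'}\ \sum_{l=1}^q\xi_l\big(y_l-y_l^{(i)}(x)\big).$$
By Liouville's theorem this is a polynomial of degree at most $d'$ in $(x,y)$, and it is homogeneous of degree $d'$ in $\xi$. It vanishes for all $\xi$ exactly when $(x,y)\in V$. So $V$ is defined by the coefficients of $\Pi$ with respect to $\xi$. Their number is $\binom{d'+q-1}{d'}\leq\binom{2d}{d}$.

\smallskip
A set of degree at most $d$ has at most $d$ irreducible components. The theorem follows from Steps 2 and 3.
\end{proof}

\begin{remark}
The number $N(j,d)$ given by this recursion is far larger than the lower bound $\lfloor d/2\rfloor^{j+2}$ of Example \ref{ex:sharp}. For $j\geq1$ and codimension at least two, we do not know whether a bound of order $d^{j+2}$ holds, nor whether homology can be replaced by homotopy.
\end{remark}

\end{document}
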